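\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\usepackage{amsmath,amssymb,mathtools,bm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PA}{\ensuremath{\textup{PrA}}}
\newcommand{\PPA}{\ensuremath{\textup{PrA}[t]}}
\newcommand{\Elim}{\textup{\textsc{Elim}}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\fl}[2]{\left\lfloor\frac{#1}{#2}\right\rfloor}
\newcommand{\idiv}[2]{\fl{#1}{\abs{#2}}}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\phi}{\varphi}
\renewcommand{\vec}{\bm}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\title{Polynomial Division Eliminates Quantifiers in One-Parametric Presburger Arithmetic}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
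\titlerunning{Polynomial Division Eliminates Quantifiers}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Logic}
\keywords{Presburger arithmetic, quantifier elimination, parametric families}

\begin{document}
\maketitle

\begin{abstract}
  We give a short, self-contained proof that \emph{one-parametric Presburger
  arithmetic} has effective quantifier elimination once integer division by
  polynomials in the parameter~$t$ is added to its language. The theorem was
  conjectured in \emph{[Goodrick, Arch.~Math.~Logic, 2018]} and established in
  \emph{[Mansutti and Starchak, MFCS, 2025]}, by way of bounded quantifier
  elimination and base~$t$ expansions.

  Our procedure is a four-line recursion. One division with remainder of
  polynomials moves the quantified variable out of an integer division, at the
  price of two new variables whose ranges have smaller degree in~$t$. A variable
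  that lies outside all divisions is eliminated with test points. The argument
  treats all integer values of~$t$ at once, and it assumes no earlier quantifier
  elimination result, not even Presburger's.
\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Presburger arithmetic} (\PA) is the first-order theory of
$\langle\Z;\,0,\,1,\,+,\,\leq\rangle$. Its decidability is classically proved by
eliminating quantifiers in favour of congruences~\cite{Pre29,Cooper72}.
\emph{One-parametric Presburger arithmetic} (\PPA) adds the function
$x\mapsto t\cdot x$, where $t$ is an integer parameter that is never quantified.
A formula now defines a family of sets, one for each value of~$t$. Bogart,
Goodrick and Woods~\cite{BGW17} showed that the cardinalities of these sets, when
finite, are eventually quasi-polynomial in~$t$, and they raised the question of
a suitable language for quantifier elimination.

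\begin{example}
  Let $t\geq 1$. The amounts $z$ that can be paid with coins of values $t$ and
  $t+1$ are defined by $\exists x: t\cdot x\leq z\leq (t+1)\cdot x$, where $x$
  counts the coins. It is enough to try the largest $x$ allowed by the first
  inequality, so the formula is equivalent to $z\leq (t+1)\cdot\fl{z}{t}$.
\end{example}

Goodrick~\cite[Conjecture~2.6]{Goodrick18} conjectured that integer divisions of
this kind always suffice. Mansutti and Starchak confirmed the conjecture:

\begin{theorem}[Mansutti and Starchak~\cite{MS25}]\label{theorem:main}
  There is an algorithm that turns every first-order formula over the structure
  \[
    \Big\langle\Z;\ 0,\ 1,\ +,\ x\mapsto t\cdot x,\
    \Big(x\mapsto\idiv{x}{f(t)}\Big)_{f\in\Z[t]},\ \leq\Big\rangle
  \]
  into a quantifier-free formula over the same structure, equivalent to it for
  every $t\in\Z$.
\end{theorem}

Their proof, the only one we are aware of, first reduces to $t\geq2$ and then
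goes through five stages. It (1)~replaces integer divisions with quantified
variables, (2)~bounds all quantifiers by polynomials in~$t$, (3)~removes the
divisibility constraints that arise, (4)~expands the bounded variables in
base~$t$ and divides the constraints by~$t$ until all digits have integer
coefficients, and (5)~eliminates the digits as in~\PA. Stage~(2) is an efficient
version of the \emph{bounded quantifier elimination}
of~\cite{Weispfenning97,LasarukS07,Goodrick18}, and stage~(4) refines the
base~$t$ method of~\cite{ChenLS12,BGW17}. Much of the work in stage~(2) serves
complexity bounds, but the five stages remain when efficiency is disregarded.

We prove \Cref{theorem:main} with a single induction instead. The divisions are
kept in the formula, and the variable $x$ to be eliminated is moved out of them,
one division at a time. If $m\cdot f=q\cdot g+r$ and $x=m\cdot y+w$, then
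\begin{equation}\label{eq:idea}
  \fl{f\cdot x+\sigma}{g}\;=\;q\cdot y+\fl{f\cdot w+\sigma}{g}+v
  \qquad\text{for an integer $v$ with }
  \abs{v}\leq\Big\lvert\frac{r\cdot y}{g}\Big\rvert+1 .
\end{equation}
The variable $y$ takes over the role of $x$, and it is outside the division.
For unbounded~$x$ we choose $m=g$ and $r=0$, so that $v$ and $w$ are polynomially
bounded. For $x=O(t^d)$ we choose $m$ constant and $\deg r<\deg g$, so that $v$
and $w$ are $O(t^{d-1})$. In both cases $v$ and $w$ are eliminated by induction on
the degree of their range. There are no digits, carries or divisibility
constraints, no auxiliary elimination procedure is called, and small or negative
values of~$t$ need no separate treatment.

Several ingredients are borrowed. The test points of \Cref{sec:linear} are the
congruence-free case of the methods of Cooper~\cite{Cooper72} and
Weispfenning~\cite{Weispfenning90}. Moving a variable out of floor brackets by a
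case distinction is used, for constant coefficients, in~\cite{Weispfenning99}.
The choice $m=g$ is the periodicity argument behind bounded quantifier
elimination. Euclidean division of polynomials in a parameter is studied by Li and
Chen~\cite{LiC07}, and the base~$t$ method also lowers a degree in each round.
Goodrick's conjecture was itself suggested by Glivick\'y's analysis of
multiplication by one non-standard scalar~\cite{Glivicky13}
(see~\cite{GlivickyP16} for a summary). Our contribution is to treat the error $v$
in~\eqref{eq:idea} as a quantified variable of lower degree, which lets this one
identity drive the whole elimination.

\subparagraph*{Future work.}
Mansutti and Starchak also determine the complexity of the existential fragment
of~\PPA; for instance, they place its satisfiability problem in NP. We do not
reprove that separate theorem, and we claim no complexity bound for our
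procedure. It would be interesting to know whether a version of~\eqref{eq:idea}
for blocks of variables recovers their bounds.

\section{Preliminaries}\label{sec:prelim}

The set $\N$ contains $0$. For $f\in\Z[t]$, let $\norm{f}$ be the sum of the
absolute values of its coefficients. We often write $f$ for the value $f(t)$, and
set $\deg 0\coloneqq-\infty$. Throughout,
\[
  T\coloneqq\max(1,\abs{t}),\qquad\text{so that}\qquad
  \abs{f(t)}\leq\norm{f}\cdot T^{e}\quad\text{for all $e\in\N$ with }\deg f\leq e.
\]

\subparagraph*{Terms and formulae.}
\emph{Terms} are generated from $0$, $1$ and variables by the operations
$\tau_1+\tau_2$, $f\cdot\tau$ and $\idiv{\tau}{g}$, where $f,g\in\Z[t]$ and $g$ is
not the zero polynomial. A term of the last kind is a \emph{division}. As
in~\cite{Goodrick18}, it has value $0$ when $g(t)=0$. \emph{Atoms} have the form
$\tau_1\leq\tau_2$, and the relations $=$ and $<$ are abbreviations. We write
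$\phi[\tau/x]$ for the result of substituting $\tau$ for $x$ in~$\phi$.
Implications and equivalences are meant for all integer values of $t$ and of the
free variables.

Like~\cite{Goodrick18,MS25}, we thus allow negative coefficients, although the
structure in \Cref{theorem:main} has no subtraction.
Appendix~\ref{app:signature} removes them without adding quantifiers. It also
shows that the value chosen for division by zero is immaterial.

\subparagraph*{Ranks and bounds.}
Our induction uses the following two measures.

\begin{definition}
  The \emph{rank} $\rank_x(\phi)$ of a variable $x$ in a quantifier-free formula
  $\phi$ is the number of occurrences of divisions in $\phi$ that contain~$x$, at
  any depth. A \emph{bound} $B$ is either an expression $C\cdot T^d$ with
  $C,d\in\N$, or the symbol~$\infty$. Its \emph{degree} $\deg B$ is $d$ in the
  first case and $\infty$ in the second.
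\end{definition}

Bounds are data passed to the procedure, and they never appear in formulae. Note
that a term in which no division contains $x$ can be rewritten, by distributivity,
as $f\cdot x+\sigma$, where $f\in\Z[t]$ and $x$ does not occur in the
term~$\sigma$.

\section{Outline of the procedure}\label{sec:outline}

It suffices to eliminate the quantifier from $\exists x:\phi$ with $\phi$
quantifier-free. An arbitrary formula is then processed from the inside out, with
$\forall x$ read as $\lnot\exists x\lnot$. We state two lemmas, derive
\Cref{theorem:main} from them, and prove them in \Cref{sec:linear,sec:descent}.
The first deals with rank zero.

\begin{lemma}\label{lemma:linear}
  Given a quantifier-free formula $\phi(x,\vec z)$ with $\rank_x(\phi)=0$, one can
  compute a finite set $W$ of terms in the variables $\vec z$ such that
  $\exists x:\phi$ is equivalent to $\bigvee_{\rho\in W}\phi[\rho/x]$.
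\end{lemma}

The second trades one unit of rank for two quantifiers of smaller degree.

\begin{lemma}\label{lemma:descent}
  Let $\phi(x,\vec z)$ be a quantifier-free formula with $\rank_x(\phi)>0$, and
  let $B$ be a bound with $\deg B>0$ such that $\phi$ implies $\abs{x}\leq B$.
  From $\phi$ and $B$ one can compute a bound $B'$ with $\deg B'<\deg B$, and
  three quantifier-free formulae $\psi_s(y,v,w,\vec z)$, for $s\in\{0,+,-\}$ and
  fresh variables $y,v,w$, such that
  \begin{enumerate}
    \item[\textup{(i)}] $\exists x:\phi$ is equivalent to
      $\bigvee_s\exists w\,\exists v\,\exists y:\psi_s$;
    \item[\textup{(ii)}] $\rank_y(\psi_s)<\rank_x(\phi)$ for each $s$;
    \item[\textup{(iii)}] each $\psi_s$ implies $\abs{y}\leq B$,
      $\abs{v}\leq B'$ and $\abs{w}\leq B'$.
  \end{enumerate}
\end{lemma}

\Cref{algo:elim} puts the two lemmas together.

\begin{algorithm}[ht]
  \caption{$\Elim(x,\phi,B)$: Elimination of one existential quantifier.}
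  \label{algo:elim}
  \begin{algorithmic}[1]
    \Require a quantifier-free formula $\phi(x,\vec z)$ and a bound $B$ such that
      $\phi$ implies $\abs{x}\leq B$.
    \Ensure a quantifier-free formula in the variables $\vec z$, equivalent to
      $\exists x:\phi$.
    \State \textbf{if} $B=C\cdot T^0$ \textbf{then return}
      $\bigvee_{k=-C}^{C}\phi[k/x]$ \label{line:constant}
    \State \textbf{if} $\rank_x(\phi)=0$ \textbf{then return}
      $\bigvee_{\rho\in W}\phi[\rho/x]$, with $W$ as in \Cref{lemma:linear}
      \label{line:linear}
    \State compute $B'$, $\psi_0$, $\psi_+$ and $\psi_-$ as in \Cref{lemma:descent}
    \State \textbf{return}
      $\bigvee_{s}\Elim\big(w,\ \Elim\big(v,\ \Elim(y,\psi_s,B),\ B'\big),\ B'\big)$
      \label{line:recursion}
  \end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of \Cref{theorem:main}]
  We show that $\Elim$ terminates with a correct output, by induction on the pair
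  $(\deg B,\rank_x(\phi))$. These pairs lie in $(\N\cup\{\infty\})\times\N$, which
  is well-ordered lexicographically. Line~\ref{line:constant} is correct because
  $\phi$ implies $\abs{x}\leq C$, and line~\ref{line:linear} is correct by
  \Cref{lemma:linear}.

  Consider line~\ref{line:recursion}, and fix~$s$. By (iii), the innermost call has
  a valid input. It has the same degree and, by~(ii), a smaller rank. It
  therefore returns a quantifier-free equivalent of $\exists y:\psi_s$. By~(iii),
  this formula implies $\abs{v}\leq B'$. As $\deg B'<\deg B$, the induction
  hypothesis applies to the middle call, whatever the rank of $v$ has become.
  That call returns an equivalent of $\exists v\,\exists y:\psi_s$, which implies
  $\abs{w}\leq B'$. For the same reason, the outermost call returns an equivalent
  of $\exists w\,\exists v\,\exists y:\psi_s$. By~(i), the output is equivalent to
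  $\exists x:\phi$.

  Every formula implies $\abs{x}\leq\infty$, so $\Elim(x,\phi,\infty)$ eliminates
  an arbitrary existential quantifier.
\end{proof}

\section{Elimination of variables of rank zero}\label{sec:linear}

When $x$ lies outside all divisions, each atom changes its truth value at most
once as $x$ runs through~$\Z$. The place where it does so is given by a term.

\begin{proof}[Proof of \Cref{lemma:linear}]
  Write the atoms of $\phi$ as $f_i\cdot x\leq\sigma_i$, with $x$ not occurring
  in~$\sigma_i$. Let $W$ consist of $0$ and, for each non-zero polynomial $f_i$,
  the four terms
  \[
    \pm\rho_i\quad\text{and}\quad\pm(\rho_i+1),
    \qquad\text{where }\rho_i\coloneqq\idiv{\sigma_i}{f_i}.
  \]
  Fix values for $t$ and $\vec z$, and suppose that $\phi$ has a solution in~$x$.
  We must find one among the values of the terms in~$W$. If every integer is a
  solution, take~$0$. Otherwise, some solution $a$ is adjacent to a non-solution
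  $b\in\{a-1,a+1\}$. Then some atom $f_i\cdot x\leq\sigma_i$ has different truth
  values at $a$ and~$b$, and in particular $f_i(t)\neq0$. If $f_i(t)>0$, the atom
  says $x\leq\rho_i$, so $\{a,b\}=\{\rho_i,\rho_i+1\}$. If $f_i(t)<0$, it says
  $-x\leq\rho_i$, so $\{a,b\}=\{-\rho_i,-(\rho_i+1)\}$.
\end{proof}

\section{Removal of an innermost division}\label{sec:descent}

This section proves \Cref{lemma:descent}. We first illustrate the two ways of
using~\eqref{eq:idea}.

\begin{example}
  Let $t\geq1$ and $\delta\coloneqq\fl{t^2\cdot x+z}{2t+1}$. If nothing is known
  about $x$, put $x=(2t+1)\cdot y+w$ with $0\leq w\leq 2t$. Then
  $\delta=t^2\cdot y+\fl{t^2\cdot w+z}{2t+1}$. The unbounded variable $y$ is
  outside the division, and the range of $w$ has degree~$1$.

  Repeating this substitution for a variable with $0\leq x\leq 2t$ would gain
  nothing. We then use $4\cdot t^2=(2t-1)(2t+1)+1$, and put $x=4y+w$ with
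  $0\leq w\leq3$. As $0\leq y<2t+1$,
  \[
    \delta=(2t-1)\cdot y+\fl{y+t^2\cdot w+z}{2t+1}
          =(2t-1)\cdot y+\fl{t^2\cdot w+z}{2t+1}+v
  \]
  for some $v\in\{0,1\}$. Again $y$ is outside the division, and now the ranges of
  $v$ and $w$ have degree~$0$.
\end{example}

We need the familiar fact that a proper rational function is $O(1/t)$, with a
constant that is computable and valid for every integer~$t$.

\begin{lemma}\label{lemma:estimate}
  Let $r,g\in\Z[t]$ with $\deg r<e\coloneqq\deg g$, and let
  $K\coloneqq\norm{r}\cdot(2\norm{g})^{e}$. Then $\abs{r(t)/g(t)}\leq K/T$ for
  every $t\in\Z$ with $g(t)\neq0$.
\end{lemma}

\begin{proof}
  If $e=0$ then $r=0$, so let $e\geq1$. Since
  $\abs{r(t)}\leq\norm{r}\cdot T^{e-1}$, it suffices to show
  $T^e\leq(2\norm{g})^e\cdot\abs{g(t)}$. For $T\leq2\norm{g}$ this follows from
  $\abs{g(t)}\geq1$. For $T>2\norm{g}$ we have $T=\abs{t}$, and it follows from
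  $\abs{g(t)}\geq T^e-\norm{g}\cdot T^{e-1}\geq T^e/2$.
\end{proof}

\begin{proof}[Proof of \Cref{lemma:descent}]
  Among the occurrences of divisions in $\phi$ that contain $x$, pick an innermost
  one. It can be written as $\idiv{f\cdot x+\sigma}{g}$, with $x$ not occurring
  in~$\sigma$. Let $\theta(x,u)$ be $\phi$ with this occurrence replaced by a
  fresh variable~$u$ (we omit $\vec z$ from the notation). The three formulae
  $\psi_s$ correspond to the three possible signs of~$g(t)$.

  We start with $\psi_+$. Choose $m,q,r\in\Z[t]$ with $m\cdot f=q\cdot g+r$,
  together with the bound~$B'$, as follows.
  \begin{description}
    \item[case $B=\infty$.] Take $(m,q,r)\coloneqq(g,f,0)$ and
      $B'\coloneqq\norm{g}\cdot T^{\deg g}$.
    \item[case $B=C\cdot T^d$.] Divide $f$ by $g$ with remainder in $\Q[t]$ and
      clear denominators. This makes $m$ a positive integer and gives
      $\deg r<\deg g$. Take $B'\coloneqq(K\cdot C+m)\cdot T^{d-1}$, with $K$ as in
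      \Cref{lemma:estimate}.
  \end{description}
  In both cases $\deg B'<\deg B$, and $g>0$ implies $m>0$. Define
  \begin{gather*}
    \xi\coloneqq m\cdot y+w,\qquad\qquad
    \eta\coloneqq q\cdot y+\idiv{f\cdot w+\sigma}{g}+v,\\
    \psi_+\ \coloneqq\ (0\leq w<m)\ \land\
      (g\cdot\eta\leq f\cdot\xi+\sigma<g\cdot\eta+g)\ \land\ \theta(\xi,\eta).
  \end{gather*}

  \emph{Equivalence.} The middle conjunct of $\psi_+$ holds exactly when $g>0$ and
  $\eta=\idiv{f\cdot\xi+\sigma}{g}$. In that case $\theta(\xi,\eta)$ has the same
  truth value as $\phi[\xi/x]$. Hence $\psi_+$ implies $g>0\land\phi[\xi/x]$.
  Conversely, suppose that $g>0$ and that $x$ satisfies~$\phi$. Let $y$ and $w$ be
  the quotient and remainder of $x$ divided by~$m$, so that $\xi=x$. Choose the
  integer $v$ so that $\eta=\idiv{f\cdot\xi+\sigma}{g}$. Then $\psi_+$ holds.
  Therefore $\exists w\,\exists v\,\exists y:\psi_+$ is equivalent to
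  $g>0\land\exists x:\phi$.

  \emph{Rank.} No division in $\xi$, $\eta$ or $\sigma$ contains~$y$. So the
  divisions of $\psi_+$ that contain $y$ all come from divisions of $\theta$ that
  contain $x$ or~$u$. There are $\rank_x(\phi)-1$ such occurrences.

  \emph{Bounds.} Suppose that $\psi_+$ holds. Then $g>0$ and $\phi[\xi/x]$ hold, so
  $\abs{\xi}\leq B$. Since $y=\lfloor\xi/m\rfloor$ with $\xi\in\Z$ and $m\geq1$,
  we get $\abs{y}\leq\abs{\xi}\leq B$. Next, $m\cdot f=q\cdot g+r$ gives
  $\eta=\fl{f\cdot\xi+\sigma}{g}=q\cdot y+\fl{r\cdot y+f\cdot w+\sigma}{g}$.
  Comparing with the definition of $\eta$, we find
  \[
    v=\fl{r\cdot y+f\cdot w+\sigma}{g}-\fl{f\cdot w+\sigma}{g},
    \qquad\text{and so}\qquad
    \abs{v}\leq\Big\lvert\frac{r}{g}\Big\rvert\cdot\abs{y}+1 .
  \]
  If $B=\infty$, then $v=0$ and $0\leq w<g\leq B'$. If $B=C\cdot T^d$, then
  \Cref{lemma:estimate} gives $\abs{v}\leq K\cdot C\cdot T^{d-1}+1\leq B'$, and
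  $0\leq w<m\leq B'$.

  \emph{The other signs.} Replacing $g$ with $-g$ does not change the chosen
  division. Let $\psi_-$ be the result of the above construction for~$-g$. It has
  the same bound $B'$ (for finite $B$, use the triple $(m,-q,r)$), and
  $\exists w\,\exists v\,\exists y:\psi_-$ is equivalent to
  $g<0\land\exists x:\phi$. Finally, let
  \[
    \psi_0\ \coloneqq\ (g=0)\land(v=0)\land(w=0)\land\theta(y,0).
  \]
  When $g=0$ the chosen division has value $0$, so $\theta(y,0)$ has the same truth
  value as $\phi[y/x]$. Thus $\psi_0$ satisfies (ii) and~(iii), and
  $\exists w\,\exists v\,\exists y:\psi_0$ is equivalent to
  $g=0\land\exists x:\phi$. The three equivalences together give~(i).
\end{proof}

\appendix

\section{Additional details for Section~\ref{sec:prelim}}\label{app:signature}

We check that a quantifier-free formula in the syntax of \Cref{sec:prelim} can be
effectively rewritten, without quantifiers, in the literal signature of
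\Cref{theorem:main}.

\subparagraph*{Negative coefficients.}
Call a term \emph{plain} if all its multiplications $f\cdot\tau$ have
$f\in\N[t]$; divisors are unrestricted. A plain term can be written with $0$, $1$,
$+$, multiplication by~$t$, and divisions. A term whose divisions are all plain
can be rewritten as a difference of two plain terms. So an atom whose divisions
are all plain becomes an inequality between plain terms once the negative
summands change sides.

In any other atom $A$, pick an innermost division $\delta$ that is not plain.
Write it as $\idiv{\alpha-\beta}{g}$ with $\alpha$ and $\beta$ plain, and put
\[
  \rho\coloneqq\idiv{\alpha}{g}-\idiv{\beta}{g},\qquad
  \gamma\coloneqq(g>0\land\alpha-\beta<g\cdot\rho)\lor
                 (g<0\land\alpha-\beta<-g\cdot\rho).
\]
If $g\neq0$, then $\alpha-\beta-\abs{g}\cdot\rho$ is a difference of two remainders
modulo~$\abs{g}$. If $g=0$, then $\delta=\rho=0$. Hence $\delta=\rho-1$ when
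$\gamma$ holds, and $\delta=\rho$ otherwise. Replace $A$ with
\[
  (\gamma\land A[(\rho-1)/\delta])\ \lor\ (\lnot\gamma\land A[\rho/\delta]).
\]
Each atom of this formula has fewer occurrences of non-plain divisions than $A$,
so the rewriting terminates.

\subparagraph*{Division by zero.}
In~\cite{MS25}, a division by $\abs{g}$ is only used under the condition
$g\neq0$. To put a quantifier-free formula $\phi$ in this form, replace it with
$(g=0\land\phi')\lor(g\neq0\land\phi)$, where $\phi'$ is $\phi$ with all divisions
by $\abs{g}$ replaced by~$0$. Do this once for each divisor~$g$. The new conditions
contain no divisions, so they too can be written with plain terms.

\end{document}
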